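\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\qed{\ \hfill$\Box$}
\def\Q{{\cal Q}}
\def\Z{{\cal Z}}
\def\D{{\cal D}}
\def\C{{\cal C}}
\def\M{{\cal M}}

\title{{\bf Precoloring co-Meyniel graphs in cubic time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jost, L\'ev\^eque and Maffray proved with the ellipsoid method that
pre-coloring extension is polynomial for complements of Meyniel graphs,
and asked for a combinatorial algorithm. We give one, based on graph
decomposition and augmenting paths. It returns an optimal extension
and a certificate of optimality in time $O(n(n+m))$, where $n$ and $m$
count the vertices and edges of the Meyniel graph. The same
decomposition recognizes Meyniel graphs in time $O(n(n+m))$, improving
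on the $O(m(n+m))$ bound of Roussel and Rusu. We also show that the
problem becomes NP-complete as soon as any one of the minimal
non-Meyniel graphs is allowed. In particular clique cover is
NP-complete for cap-free graphs, which answers a question of Cameron
and Ho\`ang.
\end{abstract}

\section{Introduction}

When a coloring models a schedule, some decisions have often been taken
before the optimization starts. The pre-coloring extension problem,
\emph{PrExt}, asks for a coloring with the fewest colors that agrees
with a given coloring of some of the vertices. It is NP-complete
already for bipartite graphs~\cite{BJW,HT93}.

As in~\cite{JLM}, we work in the complementary graph. Let $G$ have $n$
vertices and $m$ edges. A \emph{pre-co-coloring} $\Q$ of $G$ is a
family of disjoint nonempty cliques $Q_j$, whose indices are called
\emph{colors}. An \emph{extension} of $\Q$ is a partition of $V(G)$
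into cliques such that the $Q_j$ are contained in distinct classes.
Finding a smallest extension is the problem \emph{co-PrExt}. The
\emph{co-contraction} $G^{\Q}$ is obtained by replacing each $Q_j$ with
a vertex $c_j$, whose neighbours are the uncolored vertices adjacent to
all of $Q_j$.

A \emph{hole} is a chordless cycle of length at least four. A
\emph{cap} (a house in~\cite{JLM}) is a hole together with a vertex
that has exactly two neighbours in the hole, these two being adjacent.
The edge between them is the \emph{chord} of the cap. A graph is
\emph{Meyniel} if it has no induced odd hole and no induced cap. The
minimal non-Meyniel graphs, or \emph{obstructions}, are the odd holes
and the caps whose hole is even.

Jost, L\'ev\^eque and Maffray~\cite{JLM} proved that $G^{\Q}$ is
perfect for every $\Q$ if and only if $G$ is Meyniel. They deduced,
using the ellipsoid method~\cite{GLS}, that co-PrExt is polynomial for
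Meyniel graphs, and left the search for a combinatorial algorithm as an
open problem.

Say that a vertex $v$ \emph{fits} the color $j$ if $Q_j\cup\{v\}$ is a
clique. A \emph{certificate} is a pair $(S,T)$, where $S$ is a stable
set, $T$ is a set of colors, and no vertex of $S$ fits a color of $T$.
Its \emph{value} is $|S|+|T|$.

\begin{lemma}\label{weak}
The smallest size of an extension of $\Q$ is the clique cover number of
$G^{\Q}$. Every certificate gives a stable set of $G^{\Q}$ whose size
is its value.
\end{lemma}
{\it Proof.} The first statement is \cite[Lemma~1]{JLM}. For the
second, replace each vertex of $S\cap Q_j$ by $c_j$, and add $c_j$ for
every $j\in T$. \qed

\begin{theorem}\label{main}
There is a combinatorial algorithm which, given any graph $G$ and any
pre-co-coloring $\Q$, decides in time $O(n(n+m))$ whether $G$ is
Meyniel and, if it is, returns an extension of $\Q$ and a certificate
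whose value is the size of that extension.
\end{theorem}

\begin{corollary}
PrExt can be solved in time $O(n^3)$ for co-Meyniel graphs. A minimum
clique cover and a maximum stable set of a Meyniel graph can be found
in time $O(n(n+m))$.
\end{corollary}

The algorithm rests on a decomposition, for which we need more
definitions. A vertex \emph{sees} its neighbours and \emph{misses} its
non-neighbours. A set is \emph{complete} to a disjoint set if all edges
between them are present. For $W\subseteq V(G)$, let $N(W)$ be the set
of vertices outside $W$ with a neighbour in $W$. A \emph{division} of
$W$ is a partition of $W$ into at least two nonempty \emph{parts}, of
one of the following kinds.
\begin{description}
\item[Union.] There is no edge between distinct parts.
\item[Amalgam.] There are two parts $W_1,W_2$, with nonempty sets
$A_i\subseteq W_i$. The edges between the parts are exactly all pairs
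in $A_1\times A_2$. Every vertex of $N(W)$ is complete to $A_1$, and is
also complete to $A_2$ if it has a neighbour in $W_1\setminus A_1$.
\item[Bipartite.] The parts $W_b$ are indexed by the vertices of a
connected bipartite graph $B$, and have nonempty subsets $A_b$. The
edges between distinct parts are exactly all pairs in
$A_b\times A_{b'}$ with $bb'\in E(B)$. There is a subset $R$ of one
side of $B$ such that every vertex of $N(W)$ is either
\emph{universal}, that is, complete to every $A_b$, or \emph{local},
that is, its neighbourhood in $W$ is $A_R=\bigcup_{b\in R}A_b$.
\end{description}
A \emph{division tree} of $G$ is a rooted tree of subsets of $V(G)$
whose root is $V(G)$, whose leaves are the singletons, and in which the
children of each other node form a division of it. It has fewer than
$2n$ nodes.

\begin{theorem}\label{tree}
A graph is Meyniel if and only if it has a division tree.
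\end{theorem}

Our last result says that no obstruction can be dropped from the
hypothesis of Theorem~\ref{main}.

\begin{theorem}\label{hard}
Let $\Phi$ be any obstruction. The decision version of co-PrExt is
NP-complete for the graphs in which every induced odd hole and every
induced cap is isomorphic to $\Phi$. If $\Phi$ is an odd hole, this
holds even with $\Q=\emptyset$.
\end{theorem}

\begin{corollary}\label{dich}
Let $\cal F$ be a set of obstructions. Unless P$=$NP, co-PrExt is
polynomial for $\cal F$-free graphs if and only if $\cal F$ contains
all obstructions. Clique cover is NP-complete for cap-free graphs.
\end{corollary}

Let us compare these results with earlier work. The theorem
of~\cite{JLM} generalized results of Hertz~\cite{Hertz} and of Hujter
and Tuza~\cite{HT96}. Recently Ahmadi, Kothari and Tang~\cite{AKT} gave
a polynomial algorithm for coloring all perfect graphs by weighted walk
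counts, so the ellipsoid method can already be avoided. Their algorithm
makes repeated calls to a clique test that implements a multiplicative
weights method for a semidefinite program. Theorem~\ref{main} uses no
numerical approximation, and has the running time of the elementary
algorithm for bipartite matching. Meyniel graphs themselves can be
colored in time $O(n^2)$~\cite{CLM}, but that is a different problem
from covering them by cliques. The best earlier bound we know for
recognizing them is $O(m(n+m))$, by Roussel and Rusu~\cite{RR}.

Theorem~\ref{tree} is a rooted form of the amalgam decomposition of
Burlet and Fonlupt~\cite{BF}; see also~\cite{CCKV}. Conforti, Gerards
and Pashkovich~\cite{CGP} showed how to compute maximum weight stable
sets along rooted amalgam decompositions. Pre-colors bring a new
difficulty: co-contraction can turn the clique of an amalgam into a
large stable set, through which the two sides interact. For instance,
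every bipartite graph is a co-contraction of a split graph. We handle
this by carrying a matching between colors and cliques through the
whole tree.

The case of Theorem~\ref{hard} where $\Phi$ is the cap on five vertices
follows from the hardness of PrExt for bipartite graphs. The complexity
of clique cover for cap-free graphs was asked by Cameron and
Ho\`ang~\cite{CH}.

\section{Proof of Theorems~\ref{main} and~\ref{tree}}

\subsection{Dividing a Meyniel graph}

In this subsection $G$ is a Meyniel graph. A set is \emph{anticonnected}
if it is connected in $\overline G$, and \emph{anticomponents} are
defined accordingly. A vertex outside a set $M$ is \emph{mixed} on $M$
if it has both a neighbour and a non-neighbour in $M$. A set is mixed
on $M$ if one of its vertices is. A \emph{module} of a graph is a set
on which no vertex is mixed.

\begin{lemma}[{\cite[Lemma~3]{JLM}}]\label{path}
A vertex outside a chordless path that sees both ends of the path sees
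either all its vertices or no two consecutive ones.
\end{lemma}

\begin{lemma}\label{local}
Let $k$ be a vertex, $F$ a connected set disjoint from
$N(k)\cup\{k\}$, and $X=N(k)\cap N(F)$.
\begin{itemize}
\item[(a)] Two adjacent vertices of $X$ have a common neighbour in $F$.
\item[(b)] If $a,c\in X$ are non-adjacent, every $y\in N(k)\setminus X$
sees both or none of them.
\item[(c)] If $x,y\in N(k)$ are adjacent and some
$w\in X\setminus\{x,y\}$ misses both, then $x,y$ have the same
neighbours in $F$.
\item[(d)] If $a,c\in X$ are non-adjacent, $y\in X$ sees both, and
$t\in F$ sees $a$ and misses $c$, then $t$ sees $y$.
\item[(e)] Let $M\subseteq N(k)$ be anticonnected, let $F$ be mixed on
$M$, and let $y\in X$ be complete to $M$. Then there are $u\in F$ and
non-adjacent $a,c\in M$ such that $u$ sees $y$ and $a$ and misses $c$.
\item[(f)] If $M\subseteq X$ is anticonnected and $F$ is mixed on $M$,
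then $M$ is not connected.
\end{itemize}
\end{lemma}
{\it Proof.} (a) Otherwise the two vertices and a shortest path between
their neighbourhoods in $F$ form a hole, and adding $k$ gives a cap.

(b) The vertex $k$ and a shortest path from $a$ to $c$ through $F$ form
a hole. If $y$ sees exactly one of $a,c$, we get a cap.

(c) Suppose not. Take a shortest path in $F\cup\{w\}$ from $w$ to a
vertex $t$ that sees exactly one of $x,y$, say $x$. The path
$k$-$w$-$\cdots$-$t$ is chordless, and $x,y$ have the same neighbours
on it except for $t$. Let $s$ be the last neighbour of $x$ before $t$.
By Lemma~\ref{path}, $s$ misses $t$. So $x$-$s$-$\cdots$-$t$-$x$ is a
hole, and adding $y$ gives a cap.

(d) Suppose that $t$ misses $y$. Let $L$ be the component of
$F\cap N(a)$ containing $t$, and $F_1$ the component of
$F\setminus N(y)$ containing $t$. The vertex $c$ has no neighbour in
$L$. Otherwise there are adjacent $p,p'\in L$ such that $c$ sees $p$
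and misses $p'$, and $k,a,p,c,p'$ induce a cap.

Let $r\in F\setminus F_1$ have a neighbour in $F_1$. Such vertices
exist since $y\in X$, and they all see $y$. Apply (b) with $y,F_1$ in
place of $k,F$. Since $k$ sees $a$ and misses $r$, it shows that $a$
sees $r$. Lemma~\ref{path}, applied to a chordless path
$y$-$r$-$\cdots$-$t$ through $F_1$, now gives $r\in L$. The same use of
(b) shows that $c$ has no neighbour in $F_1$, since otherwise $c$ would
see $r$.

Take a shortest path $P$ from $c$ to $L$ in $F\cup\{c\}$, and let $s$
be its last vertex outside $L$. Then $s\ne c$ and $s$ misses $a$. Let
$w$ be the last neighbour of $a$ on $k$-$c$-$\cdots$-$s$, and let $F'$
be the part of this path after $w$. Since $w$ has no neighbour in $L$,
(c) with $a,F'$ in place of $k,F$ shows that all vertices of $L$ have
the same neighbours in $F'$. So $s$ sees $t$, and $s\in F_1$ because
$s\notin L$. Going back from $s$ along $P$, we leave $F_1$ at a vertex
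of $F$, which must lie in $L$. This contradicts the choice of $P$.

(e) Since $M$ is anticonnected, some $t\in F$ sees $a$ and misses $c$
for non-adjacent $a,c\in M$. If $c\in X$, take $u=t$ and use (d).
Otherwise take a common neighbour of $a$ and $y$ given by (a).

(f) Let $t\in F$ be mixed on $M$. Put $M'=M\cap N(t)$ and
$M''=M\setminus M'$, and let $Y$ be the set of vertices of $M'$ with a
non-neighbour in $M''$. Let $a\in Y$ miss $c\in M''$. A neighbour $y$
of $a$ in $M''$ would contradict (d) if $y$ sees $c$, and (c)
otherwise. So there is no edge between $Y$ and $M''$. If
$y\in M'\setminus Y$ missed some $a\in Y$, then $y$ and any vertex of
$M''$ would contradict (c), with $w=a$. So $M'\setminus Y$ is complete
to the rest of $M$, and is therefore empty. \qed

\medskip
A \emph{split} of a graph is a partition $(V_1,V_2)$ of its vertices
into sets of size at least two, such that all vertices of $V_1$ with a
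neighbour in $V_2$ have the same neighbours in $V_2$. A connected graph
with at least four vertices and no split is \emph{prime}. A prime graph
is $2$-connected, and no two of its vertices have the same neighbours.

\begin{lemma}\label{prime}
Let $H$ be a prime induced subgraph of $G$, and let $k$ be a vertex of
$H$ such that $N_H(k)$ is not connected. Then $H$ is bipartite.
Moreover, a vertex $y\notin V(H)$ that is complete to
$N_H(k)\cup\{k\}$ is complete to $V(H)$ or has no other neighbour in
$H$.
\end{lemma}
{\it Proof.} Let $Y$ be a component of $N_H(k)$. Let $V_1$ consist of
$Y$ and the components of $H\setminus(N_H(k)\cup\{k\})$ whose
neighbours all lie in $Y$. By Lemma~\ref{local}(c), no vertex of
$H\setminus V_1$ is mixed on $Y$. Since $H$ has no split, $|Y|=1$. Thus
$N_H(k)$ is stable, and so every neighbour of $k$ also has a
disconnected neighbourhood. By connectivity all neighbourhoods in $H$
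are stable. As $H$ has no odd hole, it is bipartite.

Let $L=N(y)\cap V(H)$ and suppose $L\ne V(H)$. Let $F$ be a component
of $H\setminus L$. By Lemma~\ref{local}(a) and (b), applied to $y$ and
$F$, the vertices of $N_H(F)$ are pairwise non-adjacent and have the
same neighbours in $L$. The component of $L$ containing $k$ has a
vertex $a$ with a neighbour in $H\setminus L$, and $a$ also has a
neighbour in $L$. Let $M$ be the stable set of vertices of $L$ that
have the same neighbours in $L$ as $a$. Let $V_1$ consist of $M$ and
the components of $H\setminus L$ with a neighbour in $M$. The edges of
$H$ leaving $V_1$ are exactly the pairs in $M\times(N(a)\cap L)$. Since
$|V_1|\ge2$ and there is no split, $H\setminus V_1$ is a single vertex.
So $L$ induces a star centered at that vertex. The center is $k$,
because $k$ has two neighbours in $L$. \qed

\medskip
We use two classical decompositions. First, if a graph on at least two
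vertices is connected and anticonnected, then its maximal proper
modules partition its vertices~\cite{Gallai}. These modules and their
anticomponents can be found in linear time~\cite{MS}.

Second, let $H$ be a connected graph on at least three vertices and let
$k\in V(H)$. Then $V(H)$ can be partitioned into at least three sets
$W_b$, one of which is $\{k\}$, with nonempty subsets $A_b$, as
follows. The sets are indexed by the vertices of a graph $B^+$ that is
complete, a star, or prime, and the edges between distinct sets are
exactly the pairs in $A_b\times A_{b'}$ with $bb'\in E(B^+)$. This is
the node adjacent to $k$ in Cunningham's split
decomposition~\cite{Cun}, and it can be found in linear
time~\cite{CMR,Dah}.

Call a set $W\subseteq V(G)$ \emph{good} if:
\begin{itemize}
\item[(G1)] any two non-adjacent vertices of $N(W)$ have the same
neighbours in $W$;
\item[(G2)] no hole consists of two adjacent vertices of $N(W)$ and of
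vertices of $W$.
\end{itemize}
Note that two vertices whose neighbourhoods in $W$ are nested cannot
violate (G2).

\begin{lemma}\label{divide}
Every good set $W$ with $|W|\ge2$ has a division into good parts, which
can be found in time $O(n+m)$.
\end{lemma}
{\it Proof.} If $W$ is not connected, divide it into its components.
So let $W$ be connected, and let $A$ be the set of vertices of $W$
complete to $N(W)$. Below, $F$ always denotes a component of
$W\setminus A$. The first claim is a variant of \cite[Lemma~6]{JLM}.
\begin{equation}\label{c1}
\mbox{\it $A\neq\emptyset$, and for each $F$ some $k_F\in N(W)$ has no
neighbour in $F$.}
\end{equation}
Let $X\subseteq W$ be a minimal nonempty connected set in which every
vertex of $N(W)$ has a neighbour. Suppose $|X|\ge2$, and let $x,x'$ be
two leaves of a spanning tree of $X$. There are $k,k'\in N(W)$ whose
only neighbours in $X$ are $x$ and $x'$ respectively. By (G1) they are
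adjacent, and a shortest path from $x$ to $x'$ in $X$ contradicts (G2).
So every such $X$ is a single vertex of $A$, and (\ref{c1}) follows.

By (G1), $k_F$ sees all of $N(F)$, so Lemma~\ref{local} applies to
$k_F$ and $F$ with $X=N(F)$. Part (b) gives:
\begin{equation}\label{c2}
\mbox{\it Every anticomponent of $N(F)\cap A$ is a module of $G[A]$.}
\end{equation}

\noindent{\it Case 1: $A$ is connected, or some $F$ is not mixed on
$A$.} We define a partition $\M$ of $A$ into anticonnected modules of
$G[A]$ such that:
\begin{equation}\label{c3}
\mbox{\it Non-adjacent vertices of any $N(F)\cap A$ lie in the same
member of $\M$.}
\end{equation}
If $A$ is not anticonnected, take its anticomponents. If $A$ is
anticonnected and some $F$ is not mixed on $A$, take $\M=\{A\}$; this
covers the case $|A|=1$. In the remaining case $A$ is connected and
anticonnected, and we take the anticomponents of the maximal proper
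modules of $G[A]$. Here no $N(F)$ contains $A$, by
Lemma~\ref{local}(f), so (\ref{c3}) follows from (\ref{c2}).

For $M\in\M$ let $M^*$ consist of $M$ and the vertices of $W$ complete
to $M$. Choose $M$ with $|M^*|$ maximum. We claim that:
\begin{equation}\label{c4}
\mbox{\it If $F$ is mixed on $M$, then $N(F)\cap A\subseteq M$.}
\end{equation}
Suppose that $y\in N(F)$ lies in another member $L$ of $\M$. By
(\ref{c3}), $y$ has a neighbour in $M$, so the modules $L$ and $M$ are
complete to each other. Take $u,a,c$ as in Lemma~\ref{local}(e). If $u$
were not complete to $L$, it would see $y'$ and miss $y''$ for some
non-adjacent $y',y''\in L$, and $a,y',c,y'',u$ would induce a cap. So
$u\in L^*\setminus M^*$ and $L\subseteq N(F)$.

By the choice of $M$ there is a vertex $x\in M^*\setminus L^*$. It is
complete to $M$ and misses some $y'\in L$. Since $a,y',c,x,u$ do not
induce a cap, $u$ sees $x$. So $x\in F$ or $x\in N(F)\cap A$. In the
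first case $k_F,a,x,c,u$ induce a cap, and in the second $x,y'$
contradict (\ref{c3}). So (\ref{c4}) holds.

Let $W_1$ consist of $M$ and all $F$ mixed on $M$, and let
$W_2=W\setminus W_1$, which is nonempty. Put $A_1=M$ and
$A_2=M^*\cap W_2$. By (\ref{c4}) the edges between $W_1$ and $W_2$ are
the pairs in $A_1\times A_2$, and $A_2\ne\emptyset$ as $W$ is
connected. Let $y\in N(W)$ have a neighbour in some $F\subseteq W_1$,
and take $u,a,c$ as in Lemma~\ref{local}(e). If $y$ missed a vertex
$x\in A_2$, then $a,y,c,x,u$ would induce a cap. So we have an amalgam
division.

For either part, two vertices of $N(W)$ satisfy (G1) and (G2) because
$W$ is good. Every vertex of $N(W_1)$ is complete to $A_1$. The
vertices of $A_2$, and all vertices of $N(W)$ not complete to $A_2$,
have neighbourhood exactly $A_1$ in $W_1$. So $W_1$ is good.

For $W_2$, the vertices of $M$ have the same neighbours in $W_2$ and
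are complete to $N(W)$. It remains to exclude a hole
$k$-$a$-$p_1$-$\cdots$-$p_r$-$k$ with $k\in N(W)$, $a\in M$ and all
$p_i\in W_2$. The vertices $p_1,\ldots,p_{r-1}$ miss $k$, so they lie
in one $F$. If $p_r\in A$, then $a,p_r$ contradict (\ref{c3}). If
$p_r\in F$, then adding $k_F$ to the hole gives a cap. So $W_2$ is good.

\medskip
\noindent{\it Case 2: $A$ is not connected, and every $F$ is mixed on
$A$.} We claim that:
\begin{equation}\label{c5}
\mbox{\it Some $k\in N(W)$ satisfies $N(k)\cap W=A$.}
\end{equation}
Call $F$ a \emph{bridge} if it has neighbours in two components of $A$.
Then $N(F)\cap A$ is anticonnected, and by (\ref{c2}) it is a union of
components of $A$. For $k\in N(W)$, a \emph{$k$-cluster} is the union
of a family of sets $N(F)\cap A$ with connected intersection graph,
where each $F$ is a bridge containing no neighbour of $k$. By
Lemma~\ref{local}(b), a neighbour of $k$ in $W\setminus A$ is not mixed
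on any $k$-cluster.

Bridges exist since $W$ is connected. Choose $k$ and a $k$-cluster
$\Omega$ with $|\Omega|$ maximum. If $\Omega\ne A$, some bridge $F$ has
neighbours in $\Omega$ and in $A\setminus\Omega$. By maximality $k$ has
a neighbour in $F$. By Lemma~\ref{local}(a), some $u\in F$ sees $k$ and
a vertex of $\Omega$, and hence all of $\Omega$. Then $N(F)\cap A$ is a
larger $k_F$-cluster, a contradiction. So $\Omega=A$. If $k$ had a
neighbour in some $F$, Lemma~\ref{local}(e) would give a neighbour of
$k$ in $F$ that is mixed on $A$. So (\ref{c5}) holds.

Apply the split decomposition to $G[W\cup\{k\}]$ and $k$. Put
$B=B^+\setminus k$ and $R=N_{B^+}(k)$, so that $A=A_R$. The graph $B^+$
is not complete, since $A$ is not connected. It is not a star with
center $k$, since $W$ is connected. It is not a star with another
center, since a leaf other than $k$ would give an $F$ that is not mixed
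on $A$. So $B^+$ is prime, and $R$ is not connected in it.

Each choice of one \emph{representative} in every $A_b$ induces,
together with $k$, a copy of $B^+$. By Lemma~\ref{prime}, $B^+$ is
bipartite. Also $B$ is connected, and $|V(B)\setminus R|\ge2$, for
otherwise two vertices of $R$ would have the same neighbours.

Let $y\in N(W)$ be a vertex that is not local. It sees $k$ by (G1), and
by Lemma~\ref{local}(a) some $u\in W\setminus A$ sees $y$ and a vertex
$a\in A_b$, with $b\in R$. Choose representatives that include $a$, and
also $u$ if $u\notin W_b$. We show that $y$ sees them all. If not, then
by Lemma~\ref{prime} it sees only those in $A$, and so $u\in W_b$. Take
a hole through the edge $ka$ in the copy of $B^+$, and replace $k$ by
$y$. Adding $u$ gives a cap, a contradiction.

If we now change any one representative, $y$ still sees a
representative outside $A$, so by Lemma~\ref{prime} it sees the new one
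too. Thus $y$ is universal, and we have a bipartite division.

Every vertex of $N(W_b)$ is complete to $A_b$. Those that lie in $W$
have neighbourhood exactly $A_b$ in $W_b$, and so has any vertex of
$N(W_b)$ that misses one of them. As $W$ is good, so is $W_b$.

\medskip
To find the division we compute $A$, the components of $A$ and of
$W\setminus A$, and one modular or one split decomposition. The sizes
$|M^*|$, the mixed components and a vertex $k$ as in (\ref{c5}) are
found by counting neighbours. All this takes time $O(n+m)$. \qed

\subsection{Co-coloring along a division tree}

In this subsection $G$ is any graph with a division tree. We fix a set
$U\subseteq V(G)$ containing all the $Q_j$, and solve co-PrExt in
$G[U]$. For Theorem~\ref{main} only $U=V(G)$ is needed.

For a node $W$, let $J(W)$ be the set of colors $j$ with
$Q_j\cap W\ne\emptyset$. A \emph{certificate of $W$} is a certificate
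$(S,T)$ with $S\subseteq W\cap U$ and $T\subseteq J(W)$. For
$x\notin W$, it is \emph{$x$-free} if $x$ has no neighbour in $S$ and
misses a vertex of $Q_j\cap W$ for each $j\in T$. For a family $\D$ of
nonempty subsets of $V(G)\setminus W$, it \emph{avoids $\D$} if no
vertex of $S$ is complete to a member of $\D$.

A \emph{plan} for $W$ consists of a set $\Z$ of disjoint nonempty
cliques in $W\cap U$, called \emph{slots}, and a bipartite graph
$\Gamma$ with sides $J(W)$ and $\Z$. We require that $\Gamma$ has an
\emph{assignment}, that is, a matching covering $J(W)$, and that the
following four conditions hold.
\begin{itemize}
\item[(P1)] If $jZ\in E(\Gamma)$, then $Q_j\setminus W$ is complete to
$Z$.
\item[(P2)] For every assignment $\mu$, the set $W\cap U$ can be
partitioned into cliques $C_Z\supseteq Z$, $Z\in\Z$, so that
$Q_j\cap W\subseteq C_{\mu(j)}$ for $j\in J(W)$, and every vertex
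outside $W$ that is complete to $Z$ is complete to $C_Z$.
\item[(P3)] For each $x\notin W$, there is an $x$-free certificate of
$W$ whose value is at least the number of slots not complete to $x$.
\item[(P4)] Let $\D$ be a family of nonempty subsets of
$V(G)\setminus W$, and let $I$ be a stable set of $\Gamma$ none of
whose slots is complete to a member of $\D$. Then some certificate of
$W$ avoids $\D$ and has value at least $|I|$.
\end{itemize}
Every stable set of $\Gamma$ has size at most $|\Z|$, since there is an
assignment. Condition (P4) with $I=\Z$ and $\D=\emptyset$ gives a
certificate of value at least $|\Z|$, and hence (P3) when
$x\notin N(W)$. In proving (P4) we may assume that all members of $\D$
are contained in $N(W)$, as the other members impose nothing.

At the root, (P2) gives an extension of size $|\Z|$, and (P4) certifies
that it is optimal. So our task is to build a plan for every node.

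A leaf $\{v\}$ has no slot if $v\notin U$. Otherwise its only slot is
$\{v\}$, joined to $j$ if $v\in Q_j$. The certificates needed are
$(\emptyset,\emptyset)$, $(\{v\},\emptyset)$ and $(\emptyset,\{j\})$.
For a union division, we take the disjoint union of the plans of the
parts.

For the other two kinds we combine certificates of the parts by taking
unions. This relies on the following observation: if a vertex $v$ fits
a color $j$ that meets a part $W'$ not containing $v$, then $v$ is
complete to $Q_j\cap W'$. In particular $v$ and $Q_j\cap W'$ lie in the
distinguished subsets $A_i$ or $A_b$ of their parts.

Given a matching in $\Gamma$, orient its edges from slots to colors and
the other edges from colors to slots. The word \emph{reach} refers to
this orientation.

A \emph{contact part} is the part $W_1$ of an amalgam division or any
part $W_b$ of a bipartite division. Let $W'$ be a contact part of $W$,
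with distinguished subset $A'$, and suppose it has a plan. Some vertex
$x'\in W\setminus W'$ has neighbourhood exactly $A'$ in $W'$. The slots
of $W'$ contained in $A'$ are called \emph{units}. By (P2), applied
with $x'$, we have $C_Z\subseteq A'$ for every unit $Z$.

Fix an assignment of $W'$ that is \emph{settled}, meaning that no unit
reaches an uncovered non-unit. For instance, an assignment leaving as
many units uncovered as possible is settled. A unit is \emph{colored}
if it is covered, and \emph{free} otherwise. By (P1), every color that
meets both $W'$ and $W\setminus W'$ is assigned to a unit. The
\emph{remainder} of $W'$ is the subgraph of its bipartite graph induced
by the non-units and the colors assigned to them. Any assignment of the
remainder, together with the fixed assignment on the units, is an
assignment of $W'$. Let $r$, $g$ and $f$ be the numbers of non-units,
colored units and free units.

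\begin{lemma}\label{levels}
The contact part $W'$ has the following certificates $(S,T)$.
\begin{itemize}
\item[(L0)] One of value at least $r$, with $S\cap A'=\emptyset$ and
$Q_j\cap W'\not\subseteq A'$ for all $j\in T$.
\item[(L1)] For every $\D$ and every stable set $I$ of the remainder
with no slot complete to a member of $\D$, one of value at least
$|I|+g$ that avoids $\D$ and has $S\cap A'=\emptyset$.
\item[(L2)] One of value at least $r+g+f$.
\end{itemize}
\end{lemma}
{\it Proof.} (L0) is (P3) for $x'$, and (L2) follows from (P4). For
(L1), let $\C$ consist of the units and the slots they reach. Delete
from $I$ the slots of $\C$, and add all colors assigned to slots of
$\C$. These colors have all their neighbours in $\C$, so the new set is
stable. It contains no unit. Every non-unit in $\C$ is covered, so each
deleted slot is replaced by its color, and the new set has size at
least $|I|+g$. Apply (P4) to it and to $\D\cup\{\{x'\}\}$. \qed

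\begin{lemma}\label{amalgam}
If both parts of an amalgam division of $W$ have a plan, then so has
$W$.
\end{lemma}
{\it Proof.} Let $r,g,f$ refer to $W_1$, and let $\Gamma_2$ be the
graph of the plan of $W_2$. Call \emph{hosts} the slots of $W_2$
contained in $A_2$. Let $J_s=J(W_1)\cap J(W_2)$. These colors are
assigned to units, and by (P1) their neighbours in $\Gamma_2$ are
hosts. Let $J'$ be the set of the other colors assigned to units, so
that $g=|J_s|+|J'|$.

Form $\Gamma_2^+$ from $\Gamma_2$ by adding each $j\in J'$ and joining
it to the slots of $W_2$ complete to $Q_j$, which are all hosts. Take a
maximum matching of $\Gamma_2^+$ that covers $J(W_2)$. Let $J^+$ be the
set of colors of $J'$ that it covers, and $J^-=J'\setminus J^+$. Let
$h$ be the number of hosts minus $|J_s|+|J^+|$; then $h\ge0$.

Discard the units of the colors in $J_s\cup J^+$, and discard
$\min(f,h)$ free units. The slots of $W$ are all the other slots of the
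two parts. The graph $\Gamma$ consists of $\Gamma_2^+$, the remainder
of $W_1$, and the surviving units, where each color of $J^-$ is joined
to its unit. There is an assignment, and (P1) is clear.

(P2) By the maximality of the matching, every assignment of $\Gamma$
sends each color of $J^-$ to its unit. It restricts to assignments of
$\Gamma_2$ and of the remainder, so it gives partitions of the two
parts. Add the clique of the unit of each $j\in J_s\cup J^+$ to the
clique of the host assigned to $j$. Add the cliques of the discarded
free units to the cliques of distinct hosts among the $h$ others.
Cliques of units lie in $A_1$ and cliques of hosts lie in $A_2$, so the
unions are cliques. The last condition of (P2) is preserved because
$N(W)$ is complete to $A_1$.

(P3) Let $x\in N(W)$, and take $x$-free certificates $(S_i,T_i)$ of the
parts given by (P3). Since $x$ is complete to $A_1$, the set $S_1$ is
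disjoint from $A_1$, and each color of $T_1$ has a vertex in
$W_1\setminus A_1$. So $T_1\cap T_2=\emptyset$ and the union is an
$x$-free certificate. Its value is large enough since all units are
complete to $x$.

(P4) Suppose first that $I$ contains no unit. Let $I_1$, $I_2$ and
$J''$ be its intersections with the remainder, with $\Gamma_2$ and with
$J'$. Apply (P4) in $W_2$ to $I_2$ and $\D\cup\{Q_j:j\in J''\}$,
obtaining $(S_2,T_2)$.

If $S_2\cap A_2=\emptyset$, take $(S_1,T_1)$ from (L1) for $I_1$ and
$\D$. The union of the two certificates is a certificate that avoids
$\D$. Its value is at least $|I_1|+g+|I_2|-|J_s|\ge|I|$.

If $S_2\cap A_2\ne\emptyset$, then no member of
$\D\cup\{Q_j:j\in J''\}$ is complete to $A_2$. So each member contains
a vertex of $N(W)$ that is not complete to $A_2$, and this vertex has
no neighbour in $W_1\setminus A_1$. Take $(S_1,T_1)$ from (L0). Then
$(S_1\cup S_2,\,T_1\cup T_2\cup J'')$ is a certificate that avoids
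$\D$. The three sets of colors are disjoint, so its value is at least
$r+|I_2|+|J''|\ge|I|$.

Suppose now that $I$ contains a unit. Since $N(W)$ is complete to
$A_1$, we have $\D=\emptyset$, and it suffices to find a certificate of
value at least $|\Z|$.

If no free unit survives, let $\C$ be the set of slots reached from
$J^-$ in $\Gamma_2^+$. They are all covered. Take $J^-$, the colors
matched to $\C$, the slots of $W_2$ outside $\C$, and the non-units of
$W_1$. This is a stable set of size $|\Z|$ with no unit, and the
previous case applies.

If a free unit survives, then the number of discarded units equals the
number of hosts. So $|\Z|$ is $r+g+f$ plus the number of non-hosts in
$W_2$. Take the union of (L2) and of the certificate given by (P3) in
$W_2$ for a vertex of $A_1$. In the latter, the stable set is disjoint
from $A_2$ and each color has a vertex in $W_2\setminus A_2$. So the
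union is a certificate and the two values add up. \qed

\begin{lemma}\label{bip}
If all parts of a bipartite division of $W$ have a plan, then so has
$W$.
\end{lemma}
{\it Proof.} Let $r_b,g_b,f_b$ refer to $W_b$. Call a color of $J(W)$
\emph{shared} if it meets more than one part. It then meets exactly
two, which are adjacent in $B$, and it is assigned to a unit in each.
Call it \emph{pinned} if $Q_j$ contains a local vertex. It then meets
only one part $W_b$, with $b\in R$, and by (P1) it is assigned to a
unit. Let $s$ and $p$ be the numbers of shared and pinned colors.

Let $\Delta$ be the graph whose vertices are the units not assigned to
a shared or pinned color. A unit of $W_b$ is adjacent to a unit of
$W_{b'}$ when $bb'\in E(B)$ and at least one of the two is free. This
graph is bipartite. Obtain $\Delta_1$ by deleting the free units
contained in $A_R$, and $\Delta_0$ by deleting all units contained in
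$A_R$.

Choose a maximum matching $\lambda$ of $\Delta$ whose restrictions to
$\Delta_0$ and $\Delta_1$ are maximum too. To get it, search for an
augmenting path from each vertex on the side of $R$ in turn, starting
with those of $\Delta_0$ and continuing with those of $\Delta_1$. Let
$e_i$ be the number of vertices of $\Delta\setminus\Delta_i$ that
$\lambda$ leaves uncovered. Writing $\alpha$ for the stability number,
K\H{o}nig's theorem gives
$\alpha(\Delta)=|V(\Delta)|-|\lambda|$ and
$\alpha(\Delta_i)=\alpha(\Delta)-e_i$.

Replace the two units of each shared color by their union, and do the
same with the two ends of each edge of $\lambda$. These unions and the
unmerged units are the \emph{new slots}. Each carries at most one
color, and is joined to that color only. The plan of $W$ consists of
the new slots and the remainders of all parts. Thus
\[
|\Z|=\sum_b r_b+s+p+\alpha(\Delta).
\]
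If $j$ is not pinned, $Q_j\setminus W$ consists of universal vertices,
while units of pinned colors are not merged. So (P1) holds. For (P2),
merge the cliques $C_Z$ in the same way as the units.

We claim that each stable set $\Sigma$ of $\Delta$ gives a certificate
of $W$ of value at least
\begin{equation}\label{c6}
\sum_b r_b+s+p+|\Sigma|.
\end{equation}
Give $b$ level $2$ if $\Sigma$ contains a free unit of $W_b$, level $1$
if it contains a unit of $W_b$ but no free one, and level $0$
otherwise. The neighbours of a vertex of level $2$ have level $0$.
Choose $(S_b,T_b)$ from (L0), (L1) or (L2) according to the level,
using in (L1) the set of all non-units and $\D=\emptyset$.

The set $S_b$ meets $A_b$ only at level $2$, and $T_b$ contains a color
with $Q_j\cap W_b\subseteq A_b$ only at a positive level. So the union
of these certificates is a certificate. Add to it every shared or
pinned color all of whose parts have level $0$. A vertex of $W$ fitting
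such a color lies in the set $A_b$ of one of those parts, because $B$
has no triangle and $R$ is stable. So we still have a certificate.

A part of positive level contributes at least $r_b$, plus the number of
its units in $\Sigma$, plus the number of its shared and pinned colors.
A color can be counted twice only if it is shared by two parts of
positive level. This proves (\ref{c6}).

(P3) If $x$ is universal, it is complete to all units. The union of the
$x$-free certificates of the parts given by (P3) works, as in
Lemma~\ref{amalgam}. If $x$ is local, exactly $p+e_0$ slots are
complete to it. Apply the claim to a maximum stable set of $\Delta_0$,
and delete the pinned colors. All of $R$ has level $0$, so the
resulting certificate is $x$-free. Its value is at least
$|\Z|-e_0-p$.

(P4) If some member of $\D$ consists of universal vertices, then $I$
contains no new slot. Let $I_b$ be its intersection with the remainder
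of $W_b$. Then $|I|\le\sum_b(|I_b|+g_b)-s$. The union of the
certificates (L1) for $I_b$ and $\D$ avoids $\D$ and has at least this
value.

If $\D=\emptyset$, apply the claim to a maximum stable set of $\Delta$.

In the remaining case, the vertices of $W$ complete to any given member
of $\D$ are exactly those of $A_R$. The $e_1$ unmerged free units in
$A_R$ are isolated in $\Gamma$ and are not in $I$, so
$|I|\le|\Z|-e_1$. Apply the claim to a maximum stable set of
$\Delta_1$. No vertex of $R$ has level $2$, so the certificate avoids
$\D$. Its value is at least $|\Z|-e_1$. \qed

\begin{lemma}\label{time}
Given a division tree, an extension of $\Q$ in $G[U]$ and a certificate
of the same value can be found in time $O(n(n+m))$.
\end{lemma}
{\it Proof.} Their existence follows from Lemmas~\ref{amalgam}
and~\ref{bip}. In each graph $\Gamma$, all edges at a color $j$, except
at most one, go to slots complete to $Q_j$. An edge of $\Delta$ joins
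two slots that are complete to each other. The slots of a plan are
disjoint, and so are the $Q_j$. Hence all these graphs have size
$O(n+m)$, and at each node they can be built in time $O(n+m)$ by
scanning the edges of $G$.

We maintain assignments that are settled without further work. The
\emph{deadline} of a slot $Z$ of $W$ is the first contact part $W'$, on
the path from $W$ to the root, whose distinguished subset contains $Z$.
If there is none, the deadline is later than the root. Each slot keeps
the list of all such parts, and lists are intersected when slots are
merged. This costs $O(n^2)$ in total. We maintain the property:
\begin{equation}\label{c7}
\mbox{\it No covered slot reaches an uncovered slot with a later
deadline.}
\end{equation}
In a contact part, the units have an earlier deadline than all other
slots. So (\ref{c7}) implies that the assignment is settled.

When we pass from the parts to $W$, deadlines change only for surviving
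units and new slots. The uncovered ones among these are isolated, and
the covered ones reach no uncovered slot. Taking remainders and
disjoint unions preserves (\ref{c7}). So it remains to consider the
colors $j\in J'$ of Lemma~\ref{amalgam}. We insert them one at a time.
If $j$ reaches an uncovered slot, we augment along a path $P$ to one
such slot $Z^*$ with the latest deadline.

Suppose that afterwards a covered slot $Z$ reaches an uncovered slot
$Z'$ with a later deadline, by a path $P'$. Then $P'$ meets $P$. The
last common vertex on $P'$ shows that $j$ reached $Z'$ before the
augmentation, so $Z'$ is not later than $Z^*$. The first common vertex
shows that $Z=Z^*$ or that $Z$ reached $Z^*$, so $Z^*$ is not later
than $Z$. This is a contradiction, so (\ref{c7}) is preserved.

Each augmentation, in a graph $\Gamma_2^+$ or $\Delta$, takes time
$O(n+m)$ and decreases the total number of slots by one. So there are
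at most $n$ of them in the whole tree. Vertices visited by a failed
search lie on no later augmenting path at that node, and can be
skipped. So failed searches cost $O(n+m)$ per node.

Finally we follow the proofs of (P2), (P3) and (P4) down from the root.
For either the extension or the certificate, they make one call to each
part and use $O(n+m)$ further steps per node. Indeed, the families $\D$
that occur consist of singletons and of cliques $Q_j$, and the maximum
stable sets of $\Delta$, $\Delta_0$ and $\Delta_1$ are read off from
$\lambda$. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{tree}.} The set $V(G)$ is good, so
by Lemma~\ref{divide} every Meyniel graph has a division tree.
Conversely, suppose that $G$ has a division tree and that $U$ induces
an obstruction. As in \cite[Lemma~2]{JLM}, take $\Q=\emptyset$ if it is
an odd hole, and $\Q=\{\{x\},\{y\}\}$ if it is a cap with chord $xy$.
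Then $G[U]^{\Q}$ is an odd hole, so its clique cover number exceeds its
stability number. This contradicts Lemmas~\ref{weak} and~\ref{time}.
\qed

\medskip
\noindent{\it Proof of Theorem~\ref{main}.} Apply the procedure of
Lemma~\ref{divide} recursively, starting from $V(G)$. At each node,
check that its output is a division; this takes time $O(n+m)$ by
counting neighbours. If a step or a check fails, $G$ is not Meyniel.
Otherwise we have a division tree, so $G$ is Meyniel by
Theorem~\ref{tree}, and we apply Lemma~\ref{time} with $U=V(G)$. \qed

\section{Proof of Theorem~\ref{hard}}

The problem is in NP, and we reduce satisfiability to it. Let $\Phi$
have $2r+1$ vertices, where $r\ge2$, and let $z$ be a vertex of $\Phi$
that lies in no triangle. Put $P=\Phi\setminus z$, and call the two
neighbours of $z$ the \emph{ends} of $P$. After deleting the chord, if
there is one, $P$ is a path on $2r$ vertices between its ends.

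Given a formula with $q$ variables, build $G$ as follows. Take a clique
$K$ with one vertex for each clause. For each variable $i$, take two
non-adjacent vertices $u_i,u'_i$ complete to $K$, and two copies of
$P$, one for each literal of $i$. Join the ends of each copy to
$u_i,u'_i$ and to the clauses containing its literal. If $\Phi$ is an
odd hole, let $\Q=\emptyset$. Otherwise let $\Q$ consist of the
singletons $\{x\},\{y\}$ for the chord $xy$ of every copy. In both
cases $G^{\Q}$ is $G$ with these chords deleted.

Let $\Phi'$ be an induced odd hole or cap of $G$. Then $\Phi'$ is
prime. Indeed it is $2$-connected, so a split would have a $4$-cycle
across it. Only the cap on five vertices has a $4$-cycle, and its fifth
vertex can be put on neither side.

Every vertex outside a copy of $P$ that has a neighbour in it sees
exactly its two ends. So $\Phi'$ has at most one vertex inside the copy
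or at most one vertex outside it. If the latter holds for some copy,
then $\Phi'$ is an induced subgraph of a graph isomorphic to $\Phi$,
and so is isomorphic to $\Phi$. Otherwise $\Phi'$ has at most one
vertex in each copy, necessarily an end, and at most one of $u_i,u'_i$
for each $i$. The neighbourhood of each such end in $\Phi'$ is a
clique. Once the ends are deleted, the same is true of each $u_i$ or
$u'_i$, and what then remains lies in $K$. So $\Phi'$ has no hole, a
contradiction. Thus $G$ belongs to the required class.

Let $H_i$ be the subgraph of $G^{\Q}$ induced by $u_i,u'_i$ and the two
paths of variable $i$. It has $4r+2$ vertices and no triangle, and
there are no edges between distinct $H_i$. Hence $G^{\Q}$ can be
covered by $q(2r+1)$ cliques if and only if the $H_i$ have perfect
matchings such that every vertex of $K$ is complete to some matching
edge.

By parity, a perfect matching of $H_i$ matches $u_i$ and $u'_i$ to the
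two ends of the same path, and either path can be chosen. A clause is
complete to an edge of this matching exactly when it contains the
literal of the chosen path. So such a cover exists if and only if the
formula is satisfiable. By Lemma~\ref{weak}, this proves
Theorem~\ref{hard}. \qed

\medskip
Corollary~\ref{dich} follows from Theorems~\ref{main} and~\ref{hard},
taking $\Phi=C_5$ for its last statement.

\section{Concluding remarks}

From~\cite{JLM} we used only three elementary lemmas. Since the set $U$
is arbitrary in Lemma~\ref{time}, clique cover number and stability
number agree in every induced subgraph of $G^{\Q}$ when $G$ is Meyniel.
So we also obtain a constructive proof of the perfection theorem
of~\cite{JLM} that does not go through Artemis graphs.

Corollary~\ref{dich} shows that the list of excluded graphs cannot be
shortened, but we do not claim that the running time is optimal. When
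$G$ is bipartite and $\Q=\emptyset$, co-PrExt is the maximum matching
problem, so the natural target is the time of bipartite matching, for
instance the $O(m\sqrt n)$ bound of Hopcroft and Karp~\cite{HK}. We have
not reached it. One would need both a faster construction of the tree
and a way to group augmentations made at different nodes.

The other problem raised in~\cite{JLM}, to decide whether a given graph
is a co-contraction of some Meyniel graph, is not settled here.

\begin{thebibliography}{99}

\bibitem{AKT} A.A.~Ahmadi, P.K.~Kothari, Y.~Tang. A polynomial-time
algorithm for coloring perfect graphs based on walk counting.
arXiv:2607.09309, 2026.

\bibitem{BJW} H.L.~Bodlaender, K.~Jansen, G.J.~Woeginger. Scheduling
with incompatible jobs. {\it Discrete Appl. Math.} 55 (1994) 219--232.

\bibitem{BF} M.~Burlet, J.~Fonlupt. Polynomial algorithm to recognize a
Meyniel graph. {\it Ann. Discrete Math.} 21 (1984) 225--252.

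\bibitem{CH} K.~Cameron, C.T.~Ho\`ang. Solving the clique cover problem
on (bull, $C_4$)-free graphs. arXiv:1704.00316, 2017.

\bibitem{CLM} K.~Cameron, B.~L\'ev\^eque, F.~Maffray. Coloring vertices
of a graph or finding a Meyniel obstruction. {\it Theoret. Comput.
Sci.} 428 (2012) 10--17.

\bibitem{CMR} P.~Charbit, F.~de Montgolfier, M.~Raffinot. Linear time
split decomposition revisited. {\it SIAM J. Discrete Math.} 26 (2012)
499--514.

\bibitem{CCKV} M.~Conforti, G.~Cornu\'ejols, A.~Kapoor,
K.~Vu\v{s}kovi\'c. Even and odd holes in cap-free graphs. {\it J. Graph
Theory} 30 (1999) 289--308.

\bibitem{CGP} M.~Conforti, B.~Gerards, K.~Pashkovich. Stable sets and
graphs with no even holes. arXiv:1306.5594, 2013.

\bibitem{Cun} W.H.~Cunningham. Decomposition of directed graphs. {\it
SIAM J. Algebraic Discrete Methods} 3 (1982) 214--228.

\bibitem{Dah} E.~Dahlhaus. Parallel algorithms for hierarchical
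clustering and applications to split decomposition and parity graph
recognition. {\it J. Algorithms} 36 (2000) 205--240.

\bibitem{Gallai} T.~Gallai. Transitiv orientierbare Graphen. {\it Acta
Math. Acad. Sci. Hungar.} 18 (1967) 25--66.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. Polynomial
algorithms for perfect graphs. {\it Ann. Discrete Math.} 21 (1984)
325--356.

\bibitem{Hertz} A.~Hertz. Slim graphs. {\it Graphs Combin.} 5 (1989)
149--157.

\bibitem{HK} J.E.~Hopcroft, R.M.~Karp. An $n^{5/2}$ algorithm for
maximum matchings in bipartite graphs. {\it SIAM J. Comput.} 2 (1973)
225--231.

\bibitem{HT93} M.~Hujter, Zs.~Tuza. Precoloring extension II. Graph
classes related to bipartite graphs. {\it Acta Math. Univ. Comenian.}
62 (1993) 1--11.

\bibitem{HT96} M.~Hujter, Zs.~Tuza. Precoloring extension III. Classes
of perfect graphs. {\it Combin. Probab. Comput.} 5 (1996) 35--56.

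\bibitem{JLM} V.~Jost, B.~L\'ev\^eque, F.~Maffray. Precoloring
co-Meyniel graphs. arXiv:cs/0509004, 2005.

\bibitem{MS} R.M.~McConnell, J.P.~Spinrad. Modular decomposition and
transitive orientation. {\it Discrete Math.} 201 (1999) 189--241.

\bibitem{RR} F.~Roussel, I.~Rusu. Holes and dominoes in Meyniel graphs.
{\it Internat. J. Found. Comput. Sci.} 10 (1999) 127--146.

\end{thebibliography}

\end{document}
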